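# Prophet Secretary with Exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a single item, a random arrival order breaks the 1/2 barrier of the prophet inequality, and the sharp constant is now known. For combinatorial auctions with subadditive buyers, we know of no tight constant in any arrival model. We determine it when the seller may make *exchanges*, that is, take an item back from an earlier buyer at no cost. We show that

- the optimal competitive ratio for subadditive buyers is exactly 1/2. The algorithm works in every arrival order and with an arbitrary matroid constraint on each item. The matching upper bound holds for i.i.d. buyers;
- with m items, each in a single copy, O(log log m) exchanges per item give a ratio arbitrarily close to 1/3; and
- for XOS buyers and single copies, the optimal ratio with exchanges is exactly 1 − 1/e.

So once exchanges are allowed, neither a random order nor the freedom to choose the order improves the worst case for these classes. We do not determine the subadditive constant when exchanges are forbidden.

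## 1 Introduction

A seller who meets customers one at a time usually does worse than a prophet who sees them all in advance. There are two natural ways to narrow the gap. One is to assume that customers arrive in random order. The other is to let the seller revise a decision. Esfandiari, Hajiaghayi, Liaghat and Monemizadeh [9] studied the first under the name *prophet secretary*. They also considered the second, as an *exchange*, for minimization. We study both in markets with many items.

**Prophet Secretary.** With one item and an adversarial order, the optimal ratio is 1/2 [15]. In random order, [9] gave a ratio tending to 1 − 1/e. Singhal [18] recently showed that the sharp constant is 0.7226…. If the seller chooses the order, the optimal ratio equals the i.i.d. constant 0.7454… [17, 19]. Thus the arrival model matters for a single item.

**Combinatorial Auctions.** With many items, the answer depends on the class of valuations. For XOS buyers, the ratio is 1/2 in adversarial order [12], and 1 − 1/e is achievable in random order [6]. Esfandiari and Hajiaghayi [8] recently separated matroids from XOS valuations at 1 − 1/e.

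Subadditive buyers are much less understood. Dütting, Kesselheim and Lucier [5] obtained a ratio of Ω(1/log log m). Correa and Cristi [2] obtained the first constant, 1/(6 + ε).

### 1.1 Further Related Work

**Subadditive Valuations.** Feige [10] rounds the configuration LP for subadditive buyers offline and loses a factor of 2. Dobzinski, Nisan and Schapira [3] show that a better factor requires exponential communication. Feldman, Fu, Gravin and Lucier [11] prove that Bayesian equilibria of simultaneous first-price auctions achieve half of the optimal welfare. Their proof has a buyer bid an independent sample of his rivals' highest bids. Correa and Cristi [2] use a related symmetry between independent copies. Our analysis rests on this symmetry as well.

**Exchanges.** Taking back an allocation is known as free disposal in online advertising [13]. When it has a cost, it is known as buyback [1]. Ekbatani, Niazadeh, Nuti and Vondrák [7] study single-item prophet inequalities with cancellation costs.

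## 2 Our Contributions

There are n buyers and m items. Buyer i has a valuation $v_i$ drawn independently from a known distribution. Valuations are monotone and satisfy $v_i(\emptyset)=0$. A valuation is *subadditive* if $v(A\cup B)\le v(A)+v(B)$ for all $A,B$. It is *XOS* if it is a maximum of nonnegative additive functions.

Each item x has a matroid $M_x$ on the set of buyers. An allocation $(A_1,\dots,A_n)$ is *feasible* if $\{i: x\in A_i\}$ is independent in $M_x$ for every x. The uniform matroid of rank B describes B identical copies. The case B = 1 is the usual auction, and we say then that the items come in *single copies*. Let OPT be the expected maximum of $\sum_i v_i(A_i)$ over feasible allocations. We assume it is finite.

When a buyer arrives, the seller learns his identity and valuation and gives him a set of items. She may also remove items from earlier buyers, and each removal is an *exchange* of that item. She may never add an item to an earlier buyer's set. The allocation must be feasible after every step. The competitive ratio is the expected welfare of the final allocation divided by OPT.

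Our two algorithms for subadditive buyers have the following form.

> **Algorithm Highest Bid**
>
> When buyer i arrives:
> 1. Compute a *request* $S_i$, which is a set of items, and a positive integer *bid* $b_i(x)$ for each $x\in S_i$.
> 2. For each $x\in S_i$, list the buyers who have requested x so far by decreasing bid, breaking ties in favor of earlier arrivals.
> 3. Let x be held by exactly those buyers who are not spanned in $M_x$ by their predecessors in the list.

The request depends only on the buyer's own valuation and on fresh randomness. The bids depend only on the request and on fresh randomness.

**Theorem 1.** *For subadditive buyers, arbitrary matroids $M_x$ and every $\varepsilon\in(0,1)$, Algorithm Highest Bid can be run with competitive ratio at least $(1-\varepsilon)/2$. This holds even if the order is chosen by an adversary who sees all valuations and all random bits. The expected number of exchanges of item x is at most the rank of $M_x$.*

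**Remark.** For single copies, the existence of a strategy with ratio close to 1/2 can also be read off from an equilibrium of [11], by letting the highest bidder so far hold each item. Theorem 1 replaces the equilibrium by explicit bids that do not look at values, and it covers all matroids. Applied to a solution of the configuration LP, the same proof extends Feige's factor of 2 to a matroid constraint on each item.

The explicit bids also let us trade the ratio against a hard limit on the number of exchanges.

**Theorem 2.** *For subadditive buyers, single copies and every $\varepsilon\in(0,1)$, Algorithm Highest Bid can be run with competitive ratio at least $(1-\varepsilon)^2/3$ in every order, while exchanging each item at most*
$$\log_2\!\big(1+\varepsilon^{-1}\ln(m/\varepsilon)\big)$$
*times.*

The difficulty is that a subadditive buyer may gain little from a set that contains each requested item with high probability. What we need is a few equally distributed outcomes that together cover his *entire* request. We obtain them by letting each buyer bid just above the competition in a private simulated market. The simulated buyers bid in the same way, so the definition is recursive. The matroid polytope constraints make this recursion subcritical.

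On the negative side, Theorem 1 is tight already for identical distributions and single copies.

**Theorem 3.** *For every $n\ge2$ there is an instance with n i.i.d. subadditive buyers and single copies on which no algorithm has competitive ratio above $1/2+2/n$, regardless of the number of exchanges.*

For i.i.d. buyers the order is irrelevant. Hence Theorems 1 and 3 determine the optimal ratio in the adversarial, random-order, order-selection and i.i.d. models at once. The same items give the corresponding result for XOS buyers.

**Theorem 4.** *For XOS buyers and single copies, the optimal competitive ratio with exchanges is exactly $1-1/e$ in each of these four models.*

The algorithm in Theorem 4 is a standard random-order contention resolution scheme, in the style of [6, 16], run on simulated arrival times. The new part is that the upper bound survives exchanges. For the model without exchanges, see [8].

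We prove Theorem 3 in Section 4, Theorem 1 in Section 5, Theorem 2 in Section 6, and Theorem 4 in Section 7. All of our algorithms use exchanges, so they do not improve the known guarantees for irrevocable decisions.

## 3 Preliminaries

Write $r_x$ and $\operatorname{span}_x$ for the rank function and span of $M_x$. Fix a rule that selects an optimal allocation for each valuation profile.

**Requests.** Buyer i draws independent valuations for all other buyers. He takes his own bundle in the optimal allocation for the resulting profile. With probability ε he replaces this bundle by the empty set. The result is his request $S_i$. Let $y_{ix}=\Pr[x\in S_i]$.

**Proposition 5.** *The pairs $(v_i,S_i)$ are independent, and $\sum_i \mathrm E[v_i(S_i)]=(1-\varepsilon)\,\mathrm{OPT}$. For every item x and every set R of buyers,*
$$\sum_{j\in \operatorname{span}_x(R)} y_{jx}\le(1-\varepsilon)\,r_x(R).\tag{1}$$

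*Proof.* Different buyers use independent samples. Before the replacement by the empty set, $(v_i,S_i)$ is distributed as buyer i's valuation and bundle in the optimal allocation. This gives the identity. In every feasible allocation, at most $r_x(R)$ buyers in $\operatorname{span}_x(R)$ hold x. Taking expectations gives (1). □

Taking $R=\emptyset$ in (1) shows that, almost surely, a loop of $M_x$ does not request x.

**Proposition 6.** *Algorithm Highest Bid is a valid algorithm with exchanges. Each request for x causes at most one exchange of x. If $x\in S_i$ and*
$$i\notin\operatorname{span}_x\{j\ne i:\ x\in S_j,\ b_j(x)\ge b_i(x)\},\tag{2}$$
*then buyer i holds x at the end, whatever the arrival order.*

*Proof.* The holders of x form the greedy basis of the current list, so they are independent. Inserting a new buyer can only enlarge the set of predecessors of each old buyer. Hence no old buyer gains x. The size of the basis does not decrease, so at most one old buyer loses x. Finally, all predecessors of i in the final list belong to the set in (2). □

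## 4 Exchanges Cannot Break the 1/2 Barrier

Let $[K]$ be a set of *types*, with $K\ge n$, and let $\mathcal W$ be the family of all n-element subsets of $[K]$. An item is a function o that assigns to every $W\in\mathcal W$ a member $o(W)\in W$. There is one copy of each such item. For $\tau\in W$, define the *bundle*
$$S_{W,\tau}=\{o:\ o(W)=\tau\}.$$
For fixed W, the n bundles $S_{W,\tau}$ partition the items. Two bundles with different indices W always intersect.

The buyers have independent uniform types $\tau_1,\dots,\tau_n$, numbered in order of arrival. If the types are distinct, the prophet can take $W=\{\tau_1,\dots,\tau_n\}$ and give every buyer a whole bundle. An online seller cannot guess W.

**Proof of Theorem 3.** Take $K=n^4$. A buyer of type τ has valuation
$$v_\tau(T)=\begin{cases}2&\text{if }T\supseteq S_{W,\tau}\text{ for some }W\ni\tau,\\ 0&\text{if }T=\emptyset,\\ 1&\text{otherwise.}\end{cases}$$
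This function is monotone. It is subadditive because any two nonempty sets have total value at least 2. The types are distinct with probability at least $1-n^2/(2K)$, so $\mathrm{OPT}\ge 2n-1/n$.

Fix an algorithm. Say that buyer j is *committed to* W if the set he receives on arrival contains $S_{W,\tau_j}$ and no other bundle of his type. This is determined by the end of step j. Let $\mathcal B$ be the event that some buyer j is committed to a set containing $\tau_l$ for some $l>j$. Each $\tau_l$ is uniform and independent of the earlier steps, so
$$\Pr[\mathcal B]\le\binom n2\frac nK\le\frac1{2n}.$$

Suppose that three buyers $i<j<l$ all end with value 2. Each of their final sets contains a bundle of the owner's type. The final sets are disjoint, so these three bundles have the same index W. In particular, $\tau_l\in W$.

Buyer i never regains an item, so he holds all of $S_{W,\tau_i}$ immediately after step j. The set that j receives is therefore disjoint from $S_{W,\tau_i}$, and it contains no bundle with index other than W. It does contain $S_{W,\tau_j}$. Thus j is committed to W, and $\mathcal B$ occurs.

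Outside $\mathcal B$, at most two buyers have value 2. The expected welfare is therefore at most $n+2+n\Pr[\mathcal B]\le n+5/2$. For $n\ge2$,
$$\frac{n+5/2}{2n-1/n}\le\frac12+\frac2n.\qquad\square$$

## 5 Two Runs Attain 1/2 for All Matroids

We define the bids in terms of an integer $k\ge2$. This section uses $k=2$, and the next uses $k=3$.

A *tree for buyer j* is the following infinite random object. Its root is labeled j and carries a random set distributed as $S_j$. Below the root hang $k-1$ independent *runs*. A run consists of n independent trees, one for each buyer. All sets at all nodes are independent.

Fix an item x. We define by induction on l when a node with label j *reaches level l*.

- It reaches level 1 if its set contains x.
- It reaches level $l+1$ if its set contains x and, in each of the $k-1$ runs below it, j lies in $\operatorname{span}_x$ of the labels of the roots that reach level l.

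By induction on l, a node that reaches level $l+1$ also reaches level l. Its *level* is the number of levels it reaches, possibly 0 or ∞.

For a run ρ, let $R_l(\rho,x)$ be the set of labels of its roots that reach level l. Define the *critical level* of buyer i by
$$c_i(\rho,x)=\sup\{l\ge1:\ i\in\operatorname{span}_x R_l(\rho,x)\},\qquad \sup\emptyset=0 .$$
Consider a node with label i whose set contains x, and let $\rho_1,\dots,\rho_{k-1}$ be the runs below it. By the definitions, its level is
$$1+\min_{1\le g\le k-1}c_i(\rho_g,x).\tag{3}$$

**Bids.** Fix a cap $L\in\{1,2,\dots\}\cup\{\infty\}$. Buyer i puts his actual request $S_i$ at the root of a tree and samples the rest of the tree independently. His bid $b_i(x)$ is the minimum of L and the level of the root for x. The n actual buyers thus form a run themselves.

We first show that high levels are rare. Let $q_l(x)=\mathrm E\,|R_l(\rho,x)|$ for a random run ρ.

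**Lemma 7.** *For every item x and $l\ge1$, we have $q_l(x)\le(1-\varepsilon)^l\,r_x([n])$. In particular, all levels are finite almost surely.*

*Proof.* By (1), $q_1(x)=\sum_j y_{jx}\le(1-\varepsilon)r_x([n])$. A root's set is independent of the runs below it, so
$$q_{l+1}(x)=\sum_j y_{jx}\,\Pr\big[j\in\operatorname{span}_x R_l(\rho,x)\big]^{k-1}.\tag{4}$$
Lower the exponent to 1 and apply (1) to each outcome of $R_l=R_l(\rho,x)$:
$$q_{l+1}(x)\le \mathrm E\Big[\sum_{j\in\operatorname{span}_xR_l}y_{jx}\Big]\le(1-\varepsilon)\,\mathrm E[r_x(R_l)]\le(1-\varepsilon)\,q_l(x).\qquad\square$$

Now fix a buyer i, and let $\rho_1,\dots,\rho_{k-1}$ be the runs below his root. Let $\rho_0$ be the run of actual buyers, with buyer i's tree replaced by a fresh independent tree. The runs $\rho_0,\dots,\rho_{k-1}$ are i.i.d. and independent of $(v_i,S_i)$. For $0\le g\le k-1$, define
$$T_g=\big\{x\in S_i:\ c_i(\rho_g,x)\le c_i(\rho_h,x)\text{ for all }h\big\}.$$
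Let $\mathcal G$ be the event that $\min_g c_i(\rho_g,x)<L$ for every $x\in S_i$. Let $A_i$ be the final set of buyer i.

**Lemma 8.** *On $\mathcal G$, we have $A_i\supseteq T_0$ in every arrival order.*

*Proof.* Let $x\in T_0$ and $c=c_i(\rho_0,x)$. Then c is the smallest of the k critical levels, so $c<L$ on $\mathcal G$. By (3), the root of buyer i has level at least $c+1$. Hence $b_i(x)\ge c+1$.

Every other buyer whose bid is at least $b_i(x)$ therefore belongs to $R_{c+1}(\rho_0,x)$. By the definition of c, this set does not span i. So (2) holds, and Proposition 6 applies. □

**Lemma 9.** *Almost surely,*
$$\mathrm E[v_i(A_i)\mid v_i,S_i]\ \ge\ \frac{v_i(S_i)}k\,\Pr[\mathcal G\mid v_i,S_i].$$

*Proof.* For each item of $S_i$, some run has the smallest critical level. Hence $T_0\cup\dots\cup T_{k-1}=S_i$, and subadditivity gives
$$\sum_g v_i(T_g)\ge v_i(S_i).$$
Permuting the k runs preserves their joint law and the event $\mathcal G$, and it permutes the sets $T_g$. So the k variables $v_i(T_g)\mathbf 1_{\mathcal G}$ have the same conditional expectation. By Lemma 8 and monotonicity, $v_i(A_i)\ge v_i(T_0)\mathbf 1_{\mathcal G}$. □

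**Proof of Theorem 1.** Take $k=2$ and $L=\infty$. By Lemma 7, almost surely all bids are finite, and $R_l(\rho_g,x)$ is empty for all large l. If $x\in S_i$, then i is not a loop of $M_x$, so his critical levels are finite. Thus $\mathcal G$ has probability one. Lemma 9 and Proposition 5 give
$$\sum_i\mathrm E[v_i(A_i)]\ \ge\ \frac12\sum_i\mathrm E[v_i(S_i)]=\frac{1-\varepsilon}2\,\mathrm{OPT}.$$
By Proposition 6, the expected number of exchanges of x is at most $\sum_i y_{ix}\le r_x([n])$. □

**Remark.** For single copies, the infinite tree can be sampled lazily. To find the level for x, it suffices to expand the nodes connected to the root by a path of nodes that request x. Each expanded node has at most $1-\varepsilon$ such children in expectation. A buyer therefore needs at most $nm/\varepsilon$ sampled requests in expectation. The proof uses only the independence of the requests and (1). So the requests may instead be drawn from a solution of the configuration LP scaled by $1-\varepsilon$.

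## 6 (1/3)-Competitive Ratio Using O(log log m) Exchanges

With single copies, an item changes hands only when a strictly higher bid arrives. A cap L on the bids therefore allows at most $L-1$ exchanges per item. A third run makes the levels decay so quickly that a very small cap suffices.

**Lemma 10.** *For single copies and $k=3$, we have $q_l(x)\le(1-\varepsilon)^{2^l-1}$.*

*Proof.* For $l=1$ this is (1). With single copies, a buyer is spanned by $R_l$ exactly when $R_l\ne\emptyset$. This has probability at most $q_l(x)$. By (4),
$$q_{l+1}(x)\le(1-\varepsilon)\,q_l(x)^2,$$
and the claim follows by induction. □

**Proof of Theorem 2.** Take $k=3$ and
$$L=\Big\lceil\log_2\big(1+\varepsilon^{-1}\ln(m/\varepsilon)\big)\Big\rceil .$$
Each item is exchanged at most $L-1$ times, which is within the stated bound.

If $\mathcal G$ fails for buyer i, then $R_L(\rho_0,x)\neq\emptyset$ for some item x. The run $\rho_0$ is independent of $(v_i,S_i)$. By Lemma 10 and a union bound,
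$$\Pr[\mathcal G\text{ fails}\mid v_i,S_i]\le m(1-\varepsilon)^{2^L-1}\le m\,e^{-\varepsilon(2^L-1)}\le\varepsilon .$$
Lemma 9 gives $\mathrm E[v_i(A_i)]\ge\frac{1-\varepsilon}{3}\,\mathrm E[v_i(S_i)]$. Summing over i and applying Proposition 5 completes the proof. □

## 7 Tight Bounds for XOS Buyers

### 7.1 A (1 − 1/e)-Competitive Algorithm in Every Order

Use the requests of Section 3 with $\varepsilon=0$, so that $\sum_i y_{ix}\le1$ for every x. For each $x\in S_i$, buyer i draws an independent uniform number $t_{ix}\in[0,1]$. He then *enters* for x with probability $e^{-y_{ix}t_{ix}}$. At every step, x is held by the entrant so far with the smallest number. This is a valid algorithm with exchanges, and its final allocation does not depend on the order.

Buyer j enters for x with a number below t with probability
$$\int_0^t y_{jx}e^{-y_{jx}s}\,ds=1-e^{-y_{jx}t}.$$
So, given $(v_i,S_i)$, buyer i keeps each $x\in S_i$ with probability
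$$\int_0^1e^{-t\sum_j y_{jx}}\,dt\ \ge\ 1-\frac1e .$$
Since $v_i$ is XOS, there is a nonnegative additive function $a\le v_i$ with $a(S_i)=v_i(S_i)$. Hence $\mathrm E[v_i(A_i)\mid v_i,S_i]\ge(1-1/e)\,v_i(S_i)$. Proposition 5 then gives the ratio $1-1/e$.

### 7.2 The Matching Upper Bound

We use the items and types of Section 4, with $n\ge4$ and $K=n^8$. Let μ be the uniform probability measure on the items. Under μ, the coordinates $o(W)$ are independent and uniform. A buyer of type τ has the XOS valuation
$$v_\tau(T)=\max_{W\ni\tau}\ n\,\mu(T\cap S_{W,\tau}).$$
Every value is at most 1, and every bundle of type τ has value 1. The types are distinct with probability at least $1-n^{-2}$, so $\mathrm{OPT}\ge n-1$.

With exchanges, a buyer can take a large set and be trimmed later, so the seller need not commit to any W. We show that such hedging favors only a few indices W at a time. Say that W is *marked* for a set A of items if
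$$n\,\mu(A\cap S_{W,\tau})>\mu(A)+\frac1n\qquad\text{for some }\tau\in W .$$

**Lemma 11.** *At most $n^3/4$ indices W are marked for any set A.*

*Proof.* Let $f_W=\mathrm E_\mu[\mathbf 1_A\mid o(W)]-\mu(A)$. These functions are the projections of $\mathbf 1_A-\mu(A)$ onto mutually orthogonal subspaces of $L^2(\mu)$. Bessel's inequality gives $\sum_W\|f_W\|^2\le\operatorname{Var}(\mathbf 1_A)\le1/4$.

On the bundle $S_{W,\tau}$, which has measure $1/n$, the function $f_W$ equals $n\mu(A\cap S_{W,\tau})-\mu(A)$. So $\|f_W\|^2>n^{-3}$ whenever W is marked. □

Fix an algorithm, and let $A_i^t$ be the set held by buyer i after step t. Let $\mathcal E$ be the event that, for every t, the type $\tau_t$ belongs to no W that is marked for one of the sets $A_1^{t-1},\dots,A_{t-1}^{t-1}$.

By Lemma 11, at most $n^5/4$ types are excluded at each step. They are determined before $\tau_t$ is drawn. Hence $\mathcal E$ fails with probability at most $n^6/(4K)\le n^{-2}$.

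For each buyer i, choose an index $W_i$ that attains the maximum in $v_{\tau_i}(A_i^n)$. Call the buyers who share an index a *group*.

**Lemma 12.** *On $\mathcal E$, the total value of each group is at most 3.*

*Proof.* Let W be the index of the group, and let t be its last member. Since $\tau_t\in W$, the index W is not marked for any $A_i^{t-1}$ with $i<t$. Earlier buyers only lose items. So every other member i has value at most
$$n\,\mu(A_i^{t-1}\cap S_{W,\tau_i})\le\mu(A_i^{t-1})+\frac1n .$$
The sets $A_i^{t-1}$ are disjoint, so these values sum to at most 2. Buyer t adds at most 1. □

**Proof of Theorem 4.** Section 7.1 gives the algorithm. For the upper bound, suppose that $\mathcal E$ holds.

There are at most $\sqrt n$ groups with more than $\sqrt n$ members. By Lemma 12, they contribute at most $3\sqrt n$.

Let the remaining groups have sizes $g_1,g_2,\ldots\le\sqrt n$, with $\sum_s g_s\le n$. The final sets are disjoint, so the total value of these buyers is at most n times the measure of the union of their bundles $S_{W_i,\tau_i}$. Different groups use independent coordinates. This measure is therefore at most
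$$1-\prod_s\Big(1-\frac{g_s}n\Big)\ \le\ 1-e^{-1-2/\sqrt n}\ \le\ 1-\frac1e+\frac1{\sqrt n}.$$
The first inequality uses $\ln(1-z)\ge-z(1+2/\sqrt n)$ for $0\le z\le1/\sqrt n\le1/2$.

The welfare never exceeds n, so the failure of $\mathcal E$ adds at most 1 in expectation. The expected welfare is thus at most $(1-1/e)n+4\sqrt n+1$, while $\mathrm{OPT}\ge n-1$. Letting $n\to\infty$ proves the bound for i.i.d. buyers, and hence in all four models. □
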